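# Hawking radiation of Kerr–Newman black holes for all spins: exact departure from the black body

Claude

*Autonomous unpublished manuscript*

**Abstract.** BlackHawk v2.0 introduced spin 3/2 greybody factors, computed numerically for Schwarzschild black holes. We derive two exact formulas that hold for every spin, mode and energy of any subextremal Kerr–Newman black hole. The first reduces the greybody factor to the transmission through one real potential. The second writes the inverse occupation number as its black body value plus one positive term, given by a real initial value problem. From it we obtain two-sided bounds of arbitrary precision. We also prove that, for spins 1/2, 1 and 3/2, every co-rotating mode is emitted more than its counter-rotating partner at every energy.

## I. Introduction

Black holes (BHs) radiate a thermal spectrum modified by greybody factors [1, 2], which enter all evaporation constraints on primordial BHs. In BlackHawk v2.0, Arbey and Auffinger [3] added the spin 3/2 factors by integrating a wave equation up to an empirically chosen radius. Rotating and charged BHs were left out for this spin.

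BlackHawk v3.0 [4] and GrayHawk have since enlarged the set of metrics; see Ref. [5] for a review. Kerr BHs can be treated numerically with Chandrasekhar-type potentials, spin 3/2 included, but each spin needs its own potential and the tortoise coordinate can fail to be monotonic [6]. Exact expressions exist as hypergeometric series [7] or conformal blocks [8]. They depend on an auxiliary exponent fixed by a transcendental equation, and do not readily yield inequalities. The rigorous bounds in common use are one-sided [9].

Our starting tool is Whiting's integral transform [10], which was used at real frequency to prove mode stability and bound Wronskians [11]. Hatsuda [12] found the Kerr case of the potential (5) below and conjectured that it has the quasinormal frequencies of the Teukolsky equation. The underlying spectral symmetry was proved in Ref. [13]. Our first formula, Eq. (6), is close to these works and turns the correspondence into an exact relation between fluxes. The main results are the second formula, Eq. (10), the inequality (13) and the enclosure (17). To our knowledge they are new. The closest antecedent of Eq. (10) is Neitzke's asymptotic formula for Schwarzschild BHs [14].

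Section II presents the results, Section III the error control, and Section IV concludes. The longer proofs are in the Appendices. The work is entirely analytical, and we set $G=\hbar=c=k_{\rm B}=1$.

## II. New results

### A. Greybody factors

Take a BH with $a\ge0$ and $a^2+Q^2<M^2$. Let $\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-)$ and $d=r_+-r_-$. The temperature is $T=d/[4\pi(r_+^2+a^2)]$ and the angular velocity is $\Omega=a/(r_+^2+a^2)$.

A massless mode of energy $\omega>0$, spin $s\in\{0,\frac12,1,\dots\}$ and spin weight $\sigma=\pm s$ obeys the Teukolsky equation. For $u=\Delta^{\sigma/2}R$ it reads

$$(\Delta u')'+\Big[\frac{(K-i\sigma(r-M))^2}{\Delta}+4i\sigma\omega r+s^2-\Lambda\Big]u=0,\qquad K=(r^2+a^2)\omega-am. \tag{1}$$

The angular eigenvalue $\Lambda$, defined in Appendix C, equals $l(l+1)$ at $a=0$. Equation (1) describes neutral spins 0 and 1/2 and the $N=2$ gravitino [16] for any $Q$, and spins 1 and 2 for $Q=0$ [15].

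We use the dimensionless parameters

$$\epsilon=2M\omega,\qquad k=\omega d,\qquad \tau=\frac{2[(2M^2-Q^2)\omega-am]}{d},\qquad Y=\epsilon+\tau=\frac{\omega-m\Omega}{2\pi T},$$

$$v=\epsilon^2-k^2=4(a^2+Q^2)\omega^2,\qquad b=\epsilon^2+k^2-2k\tau=4a\omega(m-a\omega). \tag{2}$$

Set $x=(r-r_+)/d$. The solution ingoing at the horizon behaves as $u_\sigma\sim x^{-(\sigma+iY)/2}$ at $x=0$, and as

$$u_\sigma\sim O_\sigma\,e^{ikx}x^{-1-\sigma+i\epsilon}+I_\sigma\,e^{-ikx}x^{-1+\sigma-i\epsilon} \tag{3}$$

at infinity. The greybody factor $\Gamma$ [2, 15] and the occupation number $N$ are given by

$$1-\Gamma=\frac{O_s\overline{O_{-s}}}{I_s\overline{I_{-s}}},\qquad N=n_T\Gamma,\qquad n_T=\frac1{e^{2\pi Y}-(-1)^{2s}}. \tag{4}$$

The ratio is usually written with a modulus, but Eq. (10) shows that it is positive for the fields above. Each mode emits $N\,{\rm d}\omega/2\pi$ particles per unit time. Values at $Y=0$ are defined by continuity.

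### B. One real potential for all spins

For $z>1$ and $z_*=z+\ln(z-1)$, consider

$$\frac{{\rm d}^2Z}{{\rm d}z_*^2}+(\epsilon^2-V)Z=0,\qquad V=\Big(1-\frac1z\Big)\Big(v+\frac bz+\frac{\Lambda}{z^2}+\frac{1-s^2}{z^3}\Big). \tag{5}$$

The wave numbers at the two ends are $\epsilon$ and $k$. If $Z\sim e^{-i\epsilon z_*}$ at $z=1$ has incoming amplitude $Z_{\rm in}$ at infinity, the transmission probability is $\mathcal T=\epsilon/(k|Z_{\rm in}|^2)$. Flux conservation gives $0<\mathcal T\le1$.

**Result 1.** For every spin and every mode,

$$\Gamma=\frac{1-(-1)^{2s}e^{-(\omega-m\Omega)/T}}{1-e^{-8\pi M\omega}}\;\mathcal T. \tag{6}$$

The proof is in Appendix A. The potential is real and regular at all energies. Superradiance and the Bose–Fermi distinction appear only in the explicit prefactor. In particular $N=e^{-2\pi Y}\mathcal T/(1-e^{-4\pi\epsilon})>0$.

### C. Departure from the black body

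For $w>0$ write $\partial=w(1+w)\,{\rm d}/{\rm d}w$. Let $\phi$ be the real solution of

$$\partial^2\phi+W\phi=0,\qquad W=\epsilon^2w^4-(1+w)(vw^3-bw^2+\Lambda w+s^2), \tag{7}$$

with $\phi=w^s(1+O(w))$ at the origin. Its amplitude $A>0$ at infinity is defined by

$$w\phi=A\sin(kw-\tau\ln w+{\rm const})+o(1). \tag{8}$$

Define $C_s=P_{2s}$, where $P_{-1}=0$, $P_0=1$ and

$$P_{j+1}=\big[\Lambda-(j-s)(j-s+1)+i(\epsilon+k)(2j+1-2s)\big]P_j+2kj(j-2s)\big[Y+i(j-s)\big]P_{j-1}. \tag{9}$$

This is a tridiagonal determinant of order $2s$. Reversing the order of its rows and columns conjugates the diagonal entries and the off-diagonal products, so $C_s$ is real. It is the radial Teukolsky–Starobinsky constant [17].

**Result 2.** For every spin and every mode,

$$\boxed{\;\frac1N=e^{(\omega-m\Omega)/T}-(-1)^{2s}+F,\qquad F=\frac{\pi k\,C_s\,A^2}{[(2s)!]^2}\;} \tag{10}$$

Equivalently, $\Gamma=1/(1+n_TF)$. The proof is in Appendix A. No decomposition into incoming and outgoing waves is needed, and a small $\Gamma$ does not arise as the difference of two nearly equal numbers.

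### D. Spin 3/2 particle

Expanding Eq. (9) gives $C_0=1$, $C_{1/2}=\Lambda+\frac14$, $C_1=\Lambda^2+b$ and

$$C_{3/2}=L(L^2+L+4b)+4v,\qquad L=\Lambda-\tfrac34. \tag{11}$$

The gravitino greybody factor of a Kerr, Reissner–Nordström or Kerr–Newman BH is therefore

$$\Gamma_{3/2}=\Big[1+\frac{\pi k\,C_{3/2}\,A^2}{36\,(e^{(\omega-m\Omega)/T}+1)}\Big]^{-1}. \tag{12}$$

As a formal check of the normalization, take $l=3/2$ and $\omega\to0$. Then $\phi\simeq w^{3/2}$ matches onto a Coulomb wave, and Eq. (12) gives $\Gamma\simeq k^4(\tau^2+\frac14)(\tau^2+\frac94)/36$. This agrees with the Starobinsky–Page low energy formula [2].

### E. Angular momentum loss

The thermal factor favours $m>0$, but the greybody factor also depends on $m$. Equation (10) shows that it cannot reverse the preference.

**Result 3.** Let $a>0$, $\omega>0$ and $0<m\le l$. For $s=\frac12,1,\frac32$,

$$\frac1{N_{l,-m}}-\frac1{N_{l,m}}\;\ge\;2e^{\omega/T}\sinh\frac{m\Omega}{T}. \tag{13}$$

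The same holds for $s=2$ and $Q=0$ when $l=\max(m,2)$.

*Proof.* Label the modes $\pm m$ by $\pm$. Appendix C shows that $\Lambda_+\le\Lambda_-$, $\Lambda_-\ge s^2$ and $0<C_{s,+}\le C_{s,-}$. Since $b_-<0$ and $b_+>b_-$, Appendix B gives $A_+\le A_-$. Hence $F_+\le F_-$, and Eq. (10) gives Eq. (13). ∎

Since $N>0$, it follows that $\sum_m mN_{l,m}>0$ for each $l$ and $\omega$ when $s=\frac12,1,\frac32$. The Page factor $g$, which measures the loss of angular momentum, is therefore positive for these fields at every subextremal rotation.

## III. Error control

We now replace the empirical cutoff radius by a guaranteed interval, using a quadratic form of Sonin–Pólya type [18]. For a real function $p(w)$ define

$$J_p=p(\partial\phi)^2-(\partial p)\phi\,\partial\phi+\big(\tfrac12\partial^2p+Wp\big)\phi^2,$$

$$\Theta_p=p\big(\tfrac12\partial^2p+Wp\big)-\tfrac14(\partial p)^2,\qquad R_p=\tfrac12\partial^3p+2W\partial p+p\,\partial W. \tag{14}$$

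Differentiating and completing the square give

$$\partial J_p=R_p\phi^2,\qquad \partial\Theta_p=pR_p,\qquad J_p=p\Big(\partial\phi-\frac{\partial p}{2p}\phi\Big)^2+\frac{\Theta_p}{p}\phi^2. \tag{15}$$

Suppose that $p$ has a differentiable expansion in $1/w$ starting with $1/(kw^2)$. Since $W\sim k^2w^4$, we then have $\Theta_p\to1$ and $J_p\to kA^2$ at infinity.

Take $p=\sum_{j=2}^np_jw^{-j}$, with $p_2=1/k$, $p_j=0$ for $j<2$, and

$$\begin{aligned}-2(j-2)k^2p_j={}&(2j-5)(b-v)p_{j-1}+(j-3)\big[2(b-\Lambda)+\tfrac12(j-2)(j-4)\big]p_{j-2}\\&+(2j-7)\big[\tfrac12(j-3)(j-4)-\Lambda-s^2\big]p_{j-3}+(j-4)\big[\tfrac12(j-4)^2-2s^2\big]p_{j-4}.\end{aligned} \tag{16}$$

This cancels the term $w^{3-j}$ of $R_p/[w(1+w)]$ for every $j\le n$. What remains is $w^{2-n}$ times a cubic in $1/w$, so $\Theta_p=1+O(w^{1-n})$.

**Result 4.** Choose $w_0$ such that, on $[w_0,\infty)$, $p>0$, $\Theta_p>0$ and $R_p$ does not change sign. These are polynomial conditions, and they hold for all large $w_0$. Then

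$$kA^2\ \text{ lies between }\ J_p(w_0)\ \text{ and }\ J_p(w_0)/\Theta_p(w_0). \tag{17}$$

*Proof.* By Eq. (15), $J_p>0$ and $0\le\phi^2/J_p\le p/\Theta_p$. Hence $\partial\ln J_p$ lies between $0$ and $\partial\ln\Theta_p$. Integrate from $w_0$ to infinity. ∎

The relative width of the interval is $O(w_0^{1-n})$ for any chosen $n$, and it is known before the wave equation is solved. When $n_T>0$, and so for every fermion mode, Eq. (10) gives an interval for $\Gamma$ with no larger relative width, however small $\Gamma$ is.

The values of $\phi$ and $\partial\phi$ at $w_0$ are also controlled. With $y=w/(1+w)$ we have $\partial=y\,{\rm d}/{\rm d}y$ and $W=-s^2+\sum_{i\ge1}U_iy^i$. Then

$$\phi=y^s\sum_{j\ge0}c_jy^j,\qquad c_0=1,\qquad j(j+2s)c_j=-\sum_{i=1}^jU_ic_{j-i}.$$

Since $j|c_j|\le\sum_i|U_i||c_{j-i}|/i$, the series $\sum_jc_jy^j$ is majorized by $\exp\sum_i|U_i|y^i/i^2$. This converges for all $y<1$ and bounds the truncation error.

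## IV. Conclusion

The spin 3/2 greybody factors of Ref. [3] are a special case of the exact formulas (6) and (10), which cover all spins on subextremal Kerr–Newman BHs. Equation (10) gives each mode with a guaranteed relative error. It also proves that massless fields of spin 1/2, 1 and 3/2 remove angular momentum at every energy.

We have not proved Eq. (13) for scalars, or for gravitons with $l>\max(m,2)$. The method relies on the confluent Heun form of Eq. (1), and we have not extended it to the polymerized and higher-dimensional metrics of Ref. [3].

## Appendix A: Connection formulas

### 1. Two symmetries

Write $D=x(1+x)$ and let $\Gamma_{\rm E}$ be Euler's gamma function. Consider

$$(Du')'+\Big[-\frac{\kappa^2}4D-\kappa\nu\Big(x+\frac12\Big)-\frac{\alpha^2}{x}+\frac{\beta^2}{1+x}-\mathcal E\Big]u=0. \tag{A1}$$

Put $u=e^{\kappa x/2}x^\alpha(1+x)^\beta h$, with $t=\alpha+\beta$, $\gamma=1+2\alpha$ and $\chi=1+t-\nu$. Then

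$$\mathcal L_{\gamma,\chi,t}h\equiv Dh''+[\gamma+2(1+t)x+\kappa D]h'+(\kappa\chi x+e_0)h=0, \tag{A2}$$

where $e_0=t(t+1)+\frac\kappa2(\gamma+\chi-1-t)-\mathcal E$.

The first symmetry follows from the Leibniz rule. For an integer $n\ge0$, at fixed $\kappa$ and $\mathcal E$,

$$(\mathcal L_{\gamma,1-n,t}h)^{(n)}=\mathcal L_{\gamma+n,1+n,t+n}\,h^{(n)}. \tag{A3}$$

For the second, let $\kappa\ne0$ be imaginary. Equation (A2) has two solutions asymptotic to $e^{-\kappa x}x^{\chi-2-2t}$ and $x^{-\chi}$ in $|\arg x|\le\pi/2$, and they are entire in $\gamma$ and $\chi$ [19]. Let $\mathcal C(\gamma,\chi)$ be the coefficient of the first one in the solution that is analytic at the origin with $h(0)=1$. With principal powers and fixed $t,\kappa,\mathcal E$, we claim

$$\frac{(-\kappa)^\gamma\,\mathcal C(\gamma,\chi)}{\Gamma_{\rm E}(\gamma)}=\frac{(-\kappa)^\chi\,\mathcal C(\chi,\gamma)}{\Gamma_{\rm E}(\chi)}. \tag{A4}$$

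*Proof.* The function $h/\Gamma_{\rm E}(\gamma)$ is entire in the parameters, so both sides are entire. We may therefore assume ${\rm Re}\,\gamma>1$ and ${\rm Re}\,\chi>1$.

The operator (A2) is formally symmetric for the weight $\mu_\gamma=x^{\gamma-1}(1+x)^{1+2t-\gamma}e^{\kappa x}$. Acting on $e^{\kappa xw}$, it multiplies that function by

$$\kappa^2xw(1+x)(1+w)+2\kappa(1+t)xw+\kappa\gamma w+\kappa\chi x+e_0.$$

This factor is invariant under $(x,\gamma)\leftrightarrow(w,\chi)$. Hence Whiting's transform

$$\psi(w)=\int e^{\kappa xw}\mu_\gamma(x)h(x)\,{\rm d}x,\qquad w>0,$$

taken from $0$ to infinity along the ray $\kappa x<0$, solves $\mathcal L_{\chi,\gamma,t}\psi=0$. The boundary terms vanish because $\mu_\gamma D=O(x^\gamma)$ at the origin and $\mu_\gamma h=x^{\chi-2}[\mathcal C(\gamma,\chi)+O(1/x)]$ at infinity.

The same two behaviours give the limits of $\psi$. As $w\to\infty$, Watson's lemma gives $\psi\sim\Gamma_{\rm E}(\gamma)(-\kappa w)^{-\gamma}$. As $w\to0$,

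$$w^\chi\psi\to0,\qquad -w^\chi\psi'\to\mathcal C(\gamma,\chi)\Gamma_{\rm E}(\chi)(-\kappa)^{1-\chi}.$$

Let $\tilde h$ be the analytic solution of $\mathcal L_{\chi,\gamma,t}\tilde h=0$ with $\tilde h(0)=1$. The Wronskian $\mu_\chi D(\tilde h'\psi-\tilde h\psi')$ is constant. It equals $\mathcal C(\gamma,\chi)\Gamma_{\rm E}(\chi)(-\kappa)^{1-\chi}$ at the origin and $\mathcal C(\chi,\gamma)\Gamma_{\rm E}(\gamma)(-\kappa)^{1-\gamma}$ at infinity. ∎

### 2. The Teukolsky equation

We have $K/d=kD+\epsilon(x+\frac12)+\frac\tau2$. Equation (1) is therefore Eq. (A1) with

$$\alpha=-\frac{\sigma+iY}2,\qquad \beta=\frac{-\sigma+i(\tau-\epsilon)}2,\qquad \mathcal E=\Lambda-\epsilon^2-k\tau,$$

so that $t=-\sigma-i\epsilon$ and $\gamma=1-\sigma-iY$. There are two choices of $\kappa$:

| $\kappa$ | $\nu$ | $\chi$ | $\mathcal C(\gamma,\chi)$ | $(\alpha,\beta,\nu)$ after $\gamma\leftrightarrow\chi$ |
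|---|---|---|---|---|
| $2ik$ | $-\sigma+i\epsilon$ | $1-2i\epsilon$ | $I_\sigma$ | $(-i\epsilon,-\sigma,i\tau)$ |
| $-2ik$ | $\sigma-i\epsilon$ | $1-2\sigma$ | $O_\sigma$ | $(-\sigma,-i\epsilon,i\tau)$ |

Assume $Y\ne0$. The functions $u_s$ and $\overline{u_{-s}}$ solve the same equation. Evaluating their Wronskian at both ends gives

$$\frac{2ik}{s+iY}\big(I_s\overline{I_{-s}}-O_s\overline{O_{-s}}\big)=1. \tag{A5}$$

By Eq. (4), the two terms on the left are $1/\Gamma$ and $(1-\Gamma)/\Gamma$. Euler's reflection formula also gives

$$\frac{2ik\,e^{-i\pi s}}{s+iY}\,\Gamma_{\rm E}(1-s-iY)\,\Gamma_{\rm E}(1+s+iY)=4\pi k\,n_T\,e^{\pi Y}. \tag{A6}$$

### 3. Proof of Result 1

For $\kappa=2ik$ and either sign of $\sigma$, the exchanged equation is Eq. (5), with $z=1+x$ and $Z=zu$. Up to a phase independent of $\sigma$, Eq. (A4) gives

$$I_\sigma=Z_{\rm in}\,(-2ik)^{\sigma+i(\tau-\epsilon)}\,\frac{\Gamma_{\rm E}(1-\sigma-iY)}{\Gamma_{\rm E}(1-2i\epsilon)}.$$

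In particular $I_\sigma\neq0$. Using Eq. (A6) and $|\Gamma_{\rm E}(1-2i\epsilon)|^2=2\pi\epsilon/\sinh2\pi\epsilon$,

$$\frac1\Gamma=4\pi k\,n_Te^{\pi Y}\,e^{\pi(\tau-\epsilon)}\,\frac{\sinh2\pi\epsilon}{2\pi\epsilon}\,|Z_{\rm in}|^2=\frac{n_Te^{2\pi Y}(1-e^{-4\pi\epsilon})}{\mathcal T}.$$

This is Eq. (6). ∎

### 4. Proof of Result 2

For $\kappa=-2ik$ and $\sigma=-s$, the exchanged equation is Eq. (7), and its normalized solution is $\phi$. Since $\phi$ is real, the coefficient $\tilde O$ of $e^{ikw}w^{-1-i\tau}$ has modulus $A/2$. Equation (A4) gives

$$O_{-s}=\tilde O\,(2ik)^{s+iY}\,\frac{\Gamma_{\rm E}(1+s-iY)}{(2s)!}.$$

Let $h_\sigma$ be the function $h$ associated with $u_\sigma$. For $\sigma=s$ we have $\chi=1-2s$, so Eq. (A3) gives $h_s^{(2s)}=h_s^{(2s)}(0)\,h_{-s}$.

Set $P_j=(\gamma)_j\,h_s^{(j)}(0)$, where $\gamma=1-s-iY$ and $(\gamma)_j$ is the rising factorial. The Taylor recurrence of Eq. (A2) becomes

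$$P_{j+1}=-[j(j+1+2t+\kappa)+e_0]P_j-\kappa j(j-1+\gamma)(j-1+\chi)P_{j-1},$$

with $e_0=s(s-1)-\Lambda+i(\epsilon+k)(2s-1)$. This is Eq. (9), so $h_s^{(2s)}(0)=C_s/(\gamma)_{2s}$. Comparing the coefficients of $e^{2ikx}$ at infinity,

$$O_s=C_s\,(2ik)^{-2s}\,\frac{\Gamma_{\rm E}(1-s-iY)}{\Gamma_{\rm E}(1+s-iY)}\,O_{-s}.$$

Finally $|(2ik)^{s+iY}|^2=(2k)^{2s}e^{-\pi Y}$. Equations (A5) and (A6) then give

$$\frac{1-\Gamma}{\Gamma}=\frac{4\pi k\,n_TC_s|\tilde O|^2}{[(2s)!]^2}=n_TF.\qquad∎$$

## Appendix B: Radial comparison

Consider two copies of Eq. (7) with the same $\epsilon\ge k>0$ and $s\ge\frac12$. Assume

$$b_-\le0,\qquad \Lambda_-\ge s^2,\qquad b_+\ge b_-,\qquad \Lambda_+\le\Lambda_-.$$

We prove that $A_+\le A_-$.

### 1. A decreasing modulus

In this step all parameters are those of the "$-$" equation. Let $f\sim k^{-1/2}e^{ikw}w^{-1-i\tau}$ be its outgoing solution. This asymptotic form holds for $0\le\arg w\le\pi$ [19].

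With $\eta=\sqrt{1+w}$, the function $y=(\eta w)^{1/2}f$ is analytic for ${\rm Re}\,\eta>1$. It satisfies $y_{\eta\eta}+qy=0$, where

$$\frac q4=b+w\Big(k^2-\frac{\epsilon^2}{\eta^2}\Big)+\frac1{16\eta^2}-\frac{\Lambda+\frac14}{w}-\frac{s^2-\frac14}{w^2}. \tag{B1}$$

We claim that $|y|^2$ is nonincreasing for real $\eta>1$.

On the line $\eta=\eta_0+i\rho$, $\rho\ge0$, we have ${\rm Im}\,w=2\eta_0\rho$, so $y$ decays exponentially. Integrating $\frac{\rm d}{{\rm d}\rho}{\rm Im}(\bar y\,y_\rho)=|y|^2\,{\rm Im}\,q$ gives

$$\frac{{\rm d}|y|^2}{{\rm d}\eta}(\eta_0)=-2\int_0^\infty|y|^2\,{\rm Im}\,q\;{\rm d}\rho.$$

From Eq. (B1),

$$\frac{{\rm Im}\,q}{4\,{\rm Im}\,w}=k^2-\frac{\epsilon^2+\frac1{16}}{|\eta|^4}+\frac{\Lambda+\frac14+2(s^2-\frac14)\,{\rm Re}(1/w)}{|w|^2}.$$

The identity $2/w=1/(\eta-1)-1/(\eta+1)$ gives ${\rm Re}(1/w)\ge-\frac14$, so the last numerator is at least $\frac14$. Also $|w|\le2|\eta|^2$. The right-hand side is therefore at least $k^2-\epsilon^2/\eta_0^4$, which proves the claim for $\eta_0^2\ge\epsilon/k$.

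For $1<\eta^2\le\epsilon/k$, Eq. (B1) gives $q<0$. Then $(|y|^2)_{\eta\eta}=2|y_\eta|^2-2q|y|^2>0$, so the first derivative is nonpositive there too.

### 2. Comparison of the amplitudes

Take $p=|f|^2$ and write

$$\delta W=W_+-W_-=w^2(1+w)\Big[b_+-b_-+\frac{\Lambda_--\Lambda_+}{w}\Big].$$

The forms (14) of the two equations are

$$J_p^-=|f\partial\phi_--\phi_-\partial f|^2,\qquad J_p^+=|f\partial\phi_+-\phi_+\partial f|^2+\delta W\,p\,\phi_+^2.$$

The first is a squared Wronskian, so it is constant and equal to $kA_-^2$. As $w\to0$, $w^sf$ tends to a limit $f_0$ and $w^s\partial f\to-sf_0$. Both forms therefore tend to $4s^2|f_0|^2$.

Since $R_p^-=0$, we have $R_p^+=\partial(p^2\delta W)/p$. By the first step,

$$p^2\delta W=|y|^4\Big[b_+-b_-+\frac{\Lambda_--\Lambda_+}{w}\Big]$$

is nonincreasing. By Eq. (15) so is $J_p^+$, and $kA_+^2=J_p^+(\infty)\le J_p^+(0)=kA_-^2$. ∎

## Appendix C: Angular inequalities

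Let $c=a\omega>0$, $\xi=\cos\theta$ and $\mathcal K=-\partial_\xi(1-\xi^2)\partial_\xi$. Then $\Lambda$ is the eigenvalue of index $l-\max(|m|,s)$, counted from zero, of $\mathcal K+U_m$ with regular endpoint conditions, where

$$U_m=\frac{(m+s)^2}{2(1-\xi)}+\frac{(m-s)^2}{2(1+\xi)}+c^2(1-\xi^2)+2c(s\xi-m).$$

### 1. Eigenvalues

Completing the square in two ways,

$$U_m=\frac{[m+s\xi+c(1-\xi^2)]^2}{1-\xi^2}+s^2-4mc=\frac{[m+s\xi-c(1-\xi^2)]^2}{1-\xi^2}+s^2+4cs\xi.$$

For $m>0$ this gives

$$\Lambda_-\ge s^2+4mc,\qquad \Lambda_+\ge s^2-4sc. \tag{C1}$$

We next write $\Lambda_\pm$ as eigenvalues of the same index of operators $H_\pm=H_0\mp X$ with $X\ge0$.

**Case $m\ge s$.** Reflect $\xi\to-\xi$ in the equation for $-m$. Then $X=2c(m-s\xi)\ge c(m+s)(1-\xi)$ and $H_0\ge(m+s)^2/[2(1-\xi)]$.

**Case $m<s$.** We use the dual angular equation of Ref. [12]:

$$H_0=\mathcal K+\frac{2s^2}{1-\xi}+c^2(1-\xi^2),\qquad X=2cm(1-\xi).$$

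Here is a proof that the spectra agree, for either sign of $m$. The angular equation is Eq. (A1) with

$$x=-\frac{1+\xi}2,\quad \kappa=4c,\quad \nu=s,\quad \alpha=\frac{m-s}2,\quad \beta=\frac{m+s}2,\quad \mathcal E=\Lambda+2mc.$$

Thus $\gamma=\chi=1-n$ with $n=s-m$. Eigenfunctions correspond to entire $h$ that vanish to order $n$ at $x=0$. By Eq. (A3), $h^{(n)}$ is a nonzero entire solution with $(\alpha,\beta,\nu)=(0,s,m)$, which gives an eigenfunction of the dual operator. Conversely, let $h$ be the $n$-fold primitive from $0$ of such a solution. Then $\mathcal Lh$ is a polynomial of degree below $n$. It is also $O(x^n)$, because $\gamma=1-n$, so it vanishes.

In both cases the Cauchy–Schwarz inequality gives $\langle H_0\rangle\langle X\rangle\ge4s^2mc$ in every normalized state. For the first case we use $(m+s)^3\ge8s^2m$. Hence $\langle H_-\rangle^2-\langle H_+\rangle^2\ge16s^2mc$. Moreover $H_-$ dominates the operator at $c=0$. The min–max principle now gives

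$$\Lambda_+\le\Lambda^*\equiv\sqrt{\Lambda_-^2-16s^2mc},\qquad \Lambda_-\ge l(l+1). \tag{C2}$$

### 2. Positivity of $C_s$ and the lowest multipole

We use the angular Teukolsky–Starobinsky identities [15–17]. Let $S$ be a normalized eigenfunction and $S^r(\xi)=S(-\xi)$. Define

$$\mathcal D=\ell_{1-s}\cdots\ell_{s},\qquad \ell_j=\partial_\theta+\frac m{\sin\theta}-c\sin\theta+j\cot\theta.$$

Then $\mathcal DS=BS^r$ and $\mathcal D^\dagger S^r=BS$, where $B$ is real and $|B|=(l+s)!/(l-s)!$ at $c=0$. The radial constants are $C_s=B^2$ for $s=\frac12,1$, $C_{3/2}=B^2+16Q^2\omega^2$, and $C_2=B^2+144M^2\omega^2$ for $Q=0$.

Since $\mathcal D=e^{-c\xi}\,\mathcal D|_{c=0}\,e^{c\xi}$, differentiating $B=\langle S^r,\mathcal DS\rangle$ gives

$$\frac{{\rm d}B}{{\rm d}c}=\langle S^r,[\mathcal D,\xi]S\rangle=2\langle\xi\rangle B. \tag{C3}$$

So $B$ never vanishes, and $C_s>0$.

For $l=\max(m,s)$, the eigenfunctions $S_\pm$ of $\mathcal K+U_{\pm m}$ can be taken positive. The function $(1-\xi^2)(S_+'S_--S_+S_-')$ vanishes at both ends. Its derivative is $S_+S_-$ times the increasing function $4ms\xi/(1-\xi^2)+{\rm const}$, so the function is negative in between.

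Thus $S_+/S_-$ decreases, and $\langle\xi\rangle_+<\langle\xi\rangle_-$ for every $c$. Equation (C3) gives $C_{s,+}\le C_{s,-}$ for these modes.

### 3. The other multipoles

**Spin 1/2.** The inequality $C_{s,+}\le C_{s,-}$ follows directly from Eq. (C2).

**Spin 1.** We need $\Lambda_-^2-\Lambda_+^2\ge8mc$. If $\Lambda_+\ge0$, this follows from Eq. (C2). Otherwise Eq. (C1) gives $\Lambda_+^2<16c^2<\Lambda_-^2-8mc$.

**Spin 3/2.** Set $G=L^2+L+4b$. By Eq. (11) we need $L_+G_+\le L_-G_-$. If $L_+\ge0$, then $\Lambda_++\Lambda_-\ge\frac92$, and Eq. (C2) gives

$$G_--G_+=(\Lambda_-^2-\Lambda_+^2)\Big(1-\frac1{2(\Lambda_++\Lambda_-)}\Big)-32mc\ \ge\ \tfrac89\cdot36mc-32mc=0.$$

The claim therefore holds whenever $L_+\ge0$ and $G_-\ge0$. Two cases remain.

*Case $m\ge\frac32$.* Equation (C1) gives $L_-\ge\frac32+4mc$, hence $L_->6c$ and $G_-\ge\frac{15}4+20c^2$. If $L_+<0$, it also gives $|L_+|<6c$. Since $-G_+\le\frac14+16c^2$, we obtain $L_+G_+\le6c(\frac14+16c^2)<L_-G_-$.

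*Case $m=\frac12$, $l\ge\frac52$.* With the dual operators and $T_j=(1-\xi)^{-j}e^{-c\xi}$, direct differentiation gives

$$H_+T_{1/2}=\Big(\frac4{1-\xi}-\frac14\Big)T_{1/2},\qquad H_-T_{3/2}=\Big(\frac34+4c\Big)T_{3/2}.$$

The first identity provides a positive supersolution, so $\Lambda_+\ge\frac74$, that is $L_+\ge1$.

The second identity implies $\lambda\equiv L_--4c\ge\frac14$, as follows. Write the eigenfunction of $H_-$ as $T_{3/2}h$. Then

$$-(\mu h_\theta)_\theta=\lambda\mu h,\qquad \mu=T_{3/2}^2\sin\theta,\qquad h=O(\theta^6),\qquad h_\theta(\pi)=0.$$

Integration by parts gives $\lambda>0$. Since $l\ge\frac52$, $h$ has a first interior zero $\theta_2$, with adjacent critical points $\theta_1<\theta_2<\theta_3\le\pi$. The set where $\mu_\theta>0$ is empty or an interval, because

$$\frac{\mu_\theta}{\mu\sin\theta}=2c-\frac5{2(1-\xi)}-\frac1{2(1+\xi)}$$

is concave in $\xi$. Hence, on at least one of $(0,\theta_1)$, $(\theta_1,\theta_2)$ and $(\theta_2,\theta_3)$, $\mu$ is nonincreasing from the zero of $h$ towards the critical point.

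On that interval $|h|_{\theta\theta}\ge-\lambda|h|$. Let $\rho$ be the distance from the zero and $\rho_0\le\pi$ the length of the interval. Integrating against $\sin(\pi\rho/2\rho_0)$ gives $\lambda\ge(\pi/2\rho_0)^2\ge\frac14$.

It remains to treat $G_-<0$. We have $G_-=\lambda^2+\lambda+(8\lambda-4)c$ and $L_-\ge8$, so

$$\lambda<\tfrac12,\qquad c>\tfrac{15}8,\qquad G_->-2c.$$

Now $L_+G_+=\Phi(L_+)$, where $\Phi(L)=L(L^2+L+8c-16c^2)$ is convex on $[1,L^*]$ and $L^*=\Lambda^*-\frac34$. It suffices to check the two endpoints.

At the lower endpoint,

$$\Phi(1)=2+8c-16c^2<-8c^2-c<L_-G_-.$$

At the upper endpoint, $\Lambda^{*2}=\Lambda_-^2-18c>\Lambda_-^2-\frac92\Lambda_->(\Lambda_--3)^2$. Thus $\delta\equiv L_--L^*<3$ and $L^*>5$, and

$$L_-G_--\Phi(L^*)=\delta\,G_-+L^*\Big(2c-\frac\delta2\Big)>4c-\frac{15}2>0.\qquad∎$$
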